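\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[The Erd{\H o}s--Moser problem at moderate height]{The Erd{\H o}s--Moser problem for sets of moderate height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an odd prime $p$. We show that any $A\subset\{1,\dots,H\}\times\F_p^d$ with at least $H^2$ elements has a subset of size $\exp(\log^{1/2-o(1)}|A|)$ in which no two distinct elements have their sum in $A$, and that the exponent $\frac12$ is best possible. For sets of $N$ positive integers spread over $t$ dyadic scales we show that the corresponding extremal size is $N^{(1+o(1))/t}$ whenever $t=o(\sqrt{\log N}/\log\log N)$.
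\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite set in an abelian group. A set $S\subset A$ is \textbf{sum-avoiding} if $s+s'\notin A$ whenever $s,s'\in S$ are distinct, and $M(A)$ denotes the greatest size of such a set. Erd{\H o}s and Moser \cite{erd} asked how small $M(A)$ can be when $A$ consists of $N$ integers.

Choi \cite{cho} found examples with $M(A)\leq N^{2/5+o(1)}$ (see also \cite{bss}). The record is due to Ruzsa \cite{ruz}, who used Behrend's spheres \cite{beh}.

\begin{theorem}[Ruzsa]\label{thm.ruz}
For each $N$ some set $A$ of $N$ integers has $M(A)\leq\exp(O(\sqrt{\log N}))$.
\end{theorem}

The published lower bounds are far from this. Greedy arguments give $M(A)=\Omega(\log N)$ \cite{cho,ruz}. Sudakov, Szemer\'edi and Vu \cite{ssv} gained an unbounded factor, which was enlarged by Dousse \cite{dou} and Shao \cite{sha}, and Sanders \cite{san} reached $\log^{1+c}N$ for some $c>0$. Using the methods of Kelley and Meka \cite{km}, Beker \cite{bek} showed that any $c<\frac1{68}$ will do, and Zhi \cite{zhi} that any $c<\frac1{36}$ will.

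One would like to know whether the exponent $\frac12$ in Theorem \ref{thm.ruz} is the truth. We show that it is, for polynomially dense sets, in the finite field model of the problem. The model replaces a positive integer by a pair consisting of a magnitude and a vector; the magnitude has to be kept since $M(A)=1$ when $A$ is a subspace. Throughout, $p$ is a fixed odd prime on which implied constants may depend, and logarithms are natural unless a base is shown.

\begin{theorem}\label{thm.main}
Suppose that $A\subset\{1,\dots,H\}\times\F_p^d$ has $|A|\geq H^2$. Then
\[
M(A)\geq\exp\big(\log^{\frac12-o(1)}|A|\big).
\]
On the other hand there are arbitrarily large such sets with $M(A)\leq\exp\big(\log^{\frac12+o(1)}|A|\big)$.
\end{theorem}

The restriction on the height $H$ can be relaxed a good deal; see Theorem \ref{thm.chain}. The second assertion may be unexpected, since Behrend's construction has no counterpart in $\F_p^d$ \cite{clp,eg}. Our examples come from a different source, namely randomness extractors, and they can also be built in the integers. There they settle the problem for sets occupying few dyadic scales. Write $\phi_t(N)$ for the least value of $M(A)$ over sets $A$ of $N$ positive integers with $\max A<2^t\min A$.

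\begin{theorem}\label{thm.int}
For all large $N$ and all integers $t\geq1$ we have
\[
N^{1/t}-1\leq\phi_t(N)\leq N^{1/t}\exp\big(O(\sqrt{\log N}\log\log N)\big).
\]
The upper bound is witnessed by sets with $\max A\leq N\exp(O(\sqrt{\log N}))$.
\end{theorem}

Thus $\phi_t(N)=N^{(1+o(1))/t}$ for $t=o(\sqrt{\log N}/\log\log N)$, and the exponent $\frac12$ is achieved inside $\{1,\dots,N^{1+o(1)}\}$. By contrast Ruzsa's sets occupy $\exp(\Theta(\sqrt{\log N}))$ dyadic scales. The case $t=2$ is essentially a problem of Choi \cite{cho}, for which the work of Alon and Pham \cite{ap} gives $N^{3/5+o(1)}$. We claim no priority for applying extractors to that case. What is needed here is a version whose kernels are lattices, so that it can be iterated.

We have not been able to prove the lower bound of Theorem \ref{thm.main} for the integers, nor to remove the height restriction in the model. The exponent in the original problem therefore remains undetermined. The obstacles in the integers are described at the end of \S\ref{sec.over}.

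In \S\ref{sec.old} we reformulate the problem and explain why the existing strategy does not reach our range. The lower bound is outlined in \S\ref{sec.over} and proved in \S\S\ref{sec.pf}--\ref{sec.pop}. The examples are in \S\ref{sec.ex}, which does not depend on those sections.

\section{Chains and the earlier strategy}\label{sec.old}

A \textbf{$(k,R)$-chain} in a vector space over $\Q$ or $\F_p$ is a sequence $(A_t)_{t\geq0}$ of finite sets, empty for $t\geq R$, such that among any $k$ distinct elements of $A_t$ there are two whose midpoint lies in $A_{t+1}$. The property survives translation, deletion of initial terms, and intersection with a coset of a subspace.

Consider a maximal subset of $A_t$ in which no two distinct elements have their midpoint in $A_{t+1}$. It has at most $k-1$ elements, and every other element of $A_t$ has the form $2a-s$ with $s$ in this subset and $a\in A_{t+1}$. Hence
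\begin{equation}\label{eqn.triv}
|A_t|+1\leq k(|A_{t+1}|+1),\quad\text{and so}\quad|A_0|<k^R.
\end{equation}

If $A$ is a set of positive integers with $\max A<2^R\min A$, then the sets
\[
A_t:=\{x\in\Q:x\geq\min A\text{ and }2^tx\in A\}
\]
form an $(M(A)+1,R)$-chain. So (\ref{eqn.triv}) gives the lower bound in Theorem \ref{thm.int}. For polynomially dense sets $R$ may be of order $\log|A_0|$, and then (\ref{eqn.triv}) says nothing.

The idea of following a set through its successive doubles is central to Sanders' paper \cite{san}, which develops the strategy of \cite{ssv} and treats $\F_p^n$ as a model. Roughly speaking he shows, by an energy increment, that when $n$ exceeds a suitable power of $kR$ the sets $A_t$ all retain density $k^{-O(1)}$.

Theorem \ref{thm.main} concerns $k$ as large as $\exp(n^{1/2-o(1)})$, and there the density really can fall. In \S\ref{sec.ex} we take $A_0=\F_p^n$ and let $A_t$ be a union of $\exp(O(t\log^2n))$ subspaces of codimension $tm$. With $m\approx\log^3n$, the first $\log n$ steps have the chain property with $k=\exp(O(\log^3n))$, and during them the density drops to $k^{-\Omega(\log n)}$. So we have to follow something other than density.

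\section{Overview of the argument}\label{sec.over}

From here to the end of \S\ref{sec.pop} all vector spaces are finite-dimensional and over $\F_p$.

\begin{theorem}\label{thm.chain}
Suppose that $k\geq R\geq3$; and $(A_t)_t$ is a $(k,R)$-chain with $A_0\neq\emptyset$. Then
\[
\log|A_0|\leq\exp\big(O(\sqrt{\log R\log\log R})\big)\log^2k.
\]
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm.main}]
Choose $h$ such that $A$ has at least $N:=|A|^{1/2}$ elements with first coordinate $h$, and put $A_t:=\{x:(2^th,2^tx)\in A\}$. This is a $(k,R)$-chain with $R=\lfloor\log_2H\rfloor+3$ and $k=\max\{M(A)+1,R\}$. Since $\log R=O(\log\log N)$, Theorem \ref{thm.chain} gives $\log k\geq\log^{1/2-o(1)}N$. For large $N$ this also forces $k=M(A)+1$.
\end{proof}

The same deduction gives $M(A)\geq\exp(\log^{1/2-o(1)}N)$ whenever some fibre of $A$ has $N$ elements and $\log\log H\leq(\log\log N)^{2-\epsilon}$ for a fixed $\epsilon>0$.

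We now fix $k\geq R$, with $R$ sufficiently large in terms of $p$, say `chain' for `$(k,R)$-chain', and put
\[
L:=\log k\quad\text{and}\quad\ell:=\log R.
\]
For a chain in $V$ we describe subspaces of $V$ by their annihilators. Let $\kappa\geq2$ be a sufficiently large constant. A subspace $E\leq V^*$ is \textbf{$t$-rich} if, for some $t'\geq t$, the set $A_{t'}$ has density at least $k^{-\kappa}$ in some coset of $E^\perp$. No subspace is $R$-rich. Rich subspaces are supplied by the next lemma, which is proved in \S\ref{sec.rich}.

\begin{lemma}\label{lem.dense}
Suppose that $A_t\neq\emptyset$. Then there is a $t$-rich $E$ with $|E^\perp|\geq k^{-\kappa}|A_t|$. Consequently, if $A_t$ has density at least $k^{-a}$ in a coset of $F^\perp$, where $a\geq1$, then there is a $t$-rich $E\geq F$ with $\dim E/F=O(aL)$.
\end{lemma}

Each step along the chain may cost $O(L)$ dimensions. To recover them we shall need to steer the rich subspace away from prescribed targets. Write $[E,Z]:=\dim(E\cap Z)$. If $w$ is a probability measure on subspaces, we say that $E$ \textbf{$(\gamma,\Lambda)$-avoids} $w$ if
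\begin{equation}\label{eqn.avoid}
\E_{Z\sim w}\exp\left(\frac{[E,Z]-\gamma\dim Z}{\Lambda}\right)\leq e.
\end{equation}
If the left side is at most $e^a$ with $a\geq1$, then $E$ $(\gamma,a\Lambda)$-avoids $w$ by Jensen's inequality. In particular, if $E$ $(\gamma,\Lambda)$-avoids $w$ and $w'\leq mw$, then $E$ $(\gamma,(1+\log m)\Lambda)$-avoids $w'$. We use these facts without comment.

Let $\cP(\Delta,\gamma,\Lambda,D)$ be the following statement.
\begin{quote}
Whenever $D\leq\dim V\leq R^2$, $(A_t)_t$ is a chain in $V$ with $|A_0|\geq k^{-\kappa-1}|V|$, and $w$ is a probability measure on subspaces of $V^*$, there is a $\Delta$-rich $E$ of dimension at most $\Lambda L$ which $(\gamma,\Lambda)$-avoids $w$.
\end{quote}
The heart of the paper is that $\Delta$ can be multiplied by a large factor at little cost in $\gamma$ and $\Lambda$.

\begin{proposition}\label{prop.key}
Suppose that $2\leq J\leq R$ is an integer; $0\leq\gamma\leq J^{-1}$; $\Lambda\geq J\ell L$; and $D\geq0$. Then $\cP(\Delta,\gamma,\Lambda,D)$ implies
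\[
\cP\big(J\Delta,\ \gamma+8J^{-2},\ \ell^3\Lambda,\ D+J^7\ell^2\Lambda L\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.chain}]
By (\ref{eqn.triv}) we have $\log|A_0|\leq RL$. So we may suppose that $R$ is large and $R\geq L$, in which case $\log|A_0|\leq R^2$. Let $J:=\lceil\exp(\sqrt{\ell\log\ell})\rceil$.

First, $\cP(1,0,J\ell L,\ell L)$ holds. Indeed, under its hypotheses (\ref{eqn.triv}) shows that $A_1$ has density $k^{-O(1)}$. Lemma \ref{lem.dense} then gives a $1$-rich $E$ of dimension $O(L)$, and this $(0,J\ell L)$-avoids every measure.

Apply Proposition \ref{prop.key} $h:=\lceil\ell/\log J\rceil$ times, as we may since $8hJ^{-2}\leq J^{-1}$. As $\ell^{3h}=J^{O(1)}$, we obtain $\cP(J^h,\gamma,\Lambda,D)$ for some $\gamma$ and $\Lambda$ and an integer $D\leq J^{O(1)}L^2$.

Suppose that $\log_p|A_0|\geq D+\kappa L$. Then $D\leq R^2$, and by Lemma \ref{lem.dense} and averaging some $A_t$ has density at least $k^{-\kappa}$ in a coset of dimension $D$. Restrict the chain to this coset and start it at time $t$. The resulting chain has a $J^h$-rich subspace, which is impossible since $J^h\geq R$.
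\end{proof}

Proposition \ref{prop.key} is proved by using the hypothesis $J$ times in succession. Done naively this multiplies both $\gamma$ and the dimension by $J$. Three things prevent that.

\medskip\noindent\textbf{STEP I.} Cosets are closed under midpoints, so we can \emph{freeze} a subspace $U\leq V^*$ by working inside a coset of $U^\perp$. We show that the allowance $\gamma\dim Z$ in (\ref{eqn.avoid}) can essentially be replaced by $\gamma[C,Z]$, where $C$ is fairly small and does not depend on $Z$. We then freeze $C$. In this way each dimension of $Z$ is paid for once rather than $J$ times. This is Lemma \ref{lem.pop}.

\medskip\noindent\textbf{STEP II.} The frozen directions must not become part of the rich subspace we are following. So we use the hypothesis in many cosets of $U^\perp$ at once, and cover a fair proportion of the outputs by a coset belonging to a single rich subspace. This is Lemma \ref{lem.rel}.

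\medskip\noindent\textbf{STEP III.} Among any $k^2$ rich subspaces there are two whose intersection is nearly rich. Avoidance lets us choose them with all pairwise intersections small, and this brings the dimension back down. This is Lemma \ref{lem.merge}.

\medskip
Our one deep input is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{ggmt}, for which Raghavan \cite{rag} has given a nearly polynomial substitute in $\Z$. The difficulties in the integers lie elsewhere. A Bohr set of rank $r$ is closed under midpoints only after a parity restriction costing a factor $2^r$, and the ranks arising in STEP I are far larger than $L$. Moreover, STEP II relies on repeated sums filling out a subspace within $O(\ell)$ steps, whereas a thin Bohr set merely doubles its radius at each step.

\section{Proof of Proposition \ref{prop.key}}\label{sec.pf}

We identify subspaces of $X/U$ with subspaces of $X$ containing $U$. If $U\leq C$ then the modular law gives
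\begin{equation}\label{eqn.mod}
[C/U,(Z+U)/U]=[C,Z]-[U,Z].
\end{equation}
Let $\mathcal U$ be the set of powers of two in $[1,2R^2]$, so that $|\mathcal U|=O(\ell)$. Our first lemma makes no reference to chains and is proved in \S\ref{sec.pop}.

\begin{lemma}\label{lem.pop}
Suppose that $K,s\geq1$ have $Ks\leq R^2$; $0\leq\gamma\leq1$; $\Lambda>0$; and for each $u\in\mathcal U$ we have a probability measure $w_u$ on the subspaces of $X$ of dimension at most $u$. Put $\Lambda':=\ell^{5/2}\Lambda$. Then there is $U\leq X$ with $\dim U=O(\ell Ks)$, and a probability measure $w^*$ on subspaces of $X/U$, with the following property.

If $E\geq U$ has $\dim E/U\leq s$ and $E/U$ $(\gamma,\Lambda)$-avoids $w^*$, then there is $C\geq U$ with $\dim C=O(\ell K^2s)$ such that
\[
\E_{Z\sim w_u}\exp\left(\frac{[E,Z]-[U,Z]-\gamma[C,Z]}{\Lambda'}\right)\leq\exp\left(\frac{4u}{K\Lambda'}+\frac1R\right)\text{ for all }u\in\mathcal U.
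\]
\end{lemma}

The other two concern a chain in a space $V$ with $\dim V\leq R^2$, and are proved in \S\ref{sec.rich}.

\begin{lemma}\label{lem.rel}
Suppose that $\cP(\Delta,\gamma,\Lambda,D)$ holds; $F\leq U\leq V^*$; $F$ is $t$-rich; $\dim U^\perp\geq D$; and $w^*$ is a probability measure on subspaces of $V^*/U$. Then there is $E\geq U$ such that $\dim E/U\leq\Lambda L$ and $E/U$ $(\gamma,\Lambda)$-avoids $w^*$, and a $(t+\Delta)$-rich $F'\geq F$, such that
\[
[F',Z]-[F,Z]\leq[E,Z]-[U,Z]+O(\ell L)\text{ for all }Z\leq V^*.
\]
\end{lemma}

\begin{lemma}\label{lem.merge}
Suppose that $E_1,\dots,E_{k^2}$ are $t$-rich; and $|E_i^\perp|\geq k^{\kappa+2}$ for all $i$. Then there are $i<j$ and a $t$-rich $E\geq E_i\cap E_j$ with $\dim E/(E_i\cap E_j)=O(L)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop.key}]
Put
\[
K:=J^3,\quad s:=\Lambda L,\quad\gamma':=\gamma+8J^{-2}\quad\text{and}\quad\Lambda':=\ell^{5/2}\Lambda.
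\]
Take a chain in $V$ with $|A_0|\geq k^{-\kappa-1}|V|$, where $D+J^7\ell^2s\leq\dim V\leq R^2$. In particular $Ks\leq R^2$.

\begin{claim*}
For every $w$ there is a $J\Delta$-rich subspace of dimension $O(Js)$ which $(\gamma',O(\Lambda'))$-avoids $w$.
\end{claim*}

\begin{proof}
Let $u(Z)$ be the least element of $\mathcal U$ that is at least $\dim Z$, so that $u(Z)\leq2\dim Z+1$. Let $w_u$ be $w$ conditioned on $u(Z)=u$, or the point mass at the zero subspace if that event is null.

For $0\leq i\leq J$ we construct $F_i\leq U_i\leq V^*$ such that $F_i$ is $i\Delta$-rich,
\[
\dim F_i=O((i+1)s)\quad\text{and}\quad\dim U_i=O((i+1)\ell K^2s).
\]
We monitor the quantities
\[
\psi_i(Z):=[F_i,Z]-\gamma[U_i,Z]\quad\text{and}\quad\Psi_i(u):=\E_{Z\sim w_u}\exp(\psi_i(Z)/\Lambda').
\]
To begin, Lemma \ref{lem.dense} gives a $0$-rich $F_0=U_0$ of dimension $O(L)$, and so $\Psi_0(u)=O(1)$.

Suppose that $i<J$. Let $w_{u,i}$ be the probability measure proportional to $\exp(\psi_i/\Lambda')w_u$. Apply Lemma \ref{lem.pop} in $X=V^*/U_i$ to the images of these measures under $Z\mapsto(Z+U_i)/U_i$. We get $U\geq U_i$ and a measure $w^*$. Since $\dim U=O(J\ell K^2s)$, which is at most $J^7\ell^2s$, we have $\dim U^\perp\geq D$.

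Lemma \ref{lem.rel} applied to $F_i\leq U$ now gives $E$ and an $(i+1)\Delta$-rich $F_{i+1}\geq F_i$. Taking $Z=V^*$ there shows that $\dim F_{i+1}/F_i=O(s)$. Lemma \ref{lem.pop} returns $C$, and we put $U_{i+1}:=C+F_{i+1}$. The dimension bounds are maintained, and
\[
\psi_{i+1}(Z)-\psi_i(Z)\leq[E,Z]-[U,Z]-\gamma\big([C,Z]-[U_i,Z]\big)+O(\ell L).
\]
By (\ref{eqn.mod}), apart from the error term this is the expression estimated in Lemma \ref{lem.pop}, evaluated in $V^*/U_i$. Since $\Lambda'\geq J\ell L$ and $R\geq J$ we get
\[
\frac{\Psi_{i+1}(u)}{\Psi_i(u)}=\E_{Z\sim w_{u,i}}\exp\left(\frac{\psi_{i+1}(Z)-\psi_i(Z)}{\Lambda'}\right)\leq\exp\left(\frac{4u}{K\Lambda'}+O\left(\frac1J\right)\right).
\]
Hence $\Psi_J(u)=O(\exp(4uJ^{-2}/\Lambda'))$. Now $[U_J,Z]\leq\dim Z$ and $4u(Z)J^{-2}\leq8J^{-2}\dim Z+1$. Averaging over $u$ therefore gives
\[
\E_{Z\sim w}\exp\left(\frac{[F_J,Z]-\gamma'\dim Z}{\Lambda'}\right)=O(1),
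\]
and $F_J$ is the required subspace.
\end{proof}

Fix $w$ and choose $E_1,\dots,E_{k^2}$ in turn. To get $E_j$, apply the claim to a probability measure that is at least $\frac12w$ and gives mass at least $\frac12k^{-2}$ to each of $E_1,\dots,E_{j-1}$. Every $E_j$ then $(\gamma',O(\Lambda'))$-avoids $w$. For $i<j$, keeping only the term $Z=E_i$ in (\ref{eqn.avoid}) and using $\gamma'\leq5/J$, we have
\[
[E_j,E_i]\leq\gamma'\dim E_i+O(\Lambda'L)=O(\Lambda'L).
\]
Also $\dim E_i^\perp\geq J^7\ell^2s-O(Js)\geq(\kappa+2)L$, so Lemma \ref{lem.merge} applies. It gives an index $j$ and a $J\Delta$-rich $E$ of dimension $O(\Lambda'L)$ with $[E,Z]\leq[E_j,Z]+O(L)$ for all $Z$. Thus $E$ $(\gamma',O(\Lambda'))$-avoids $w$. Since $\ell^3\Lambda=\ell^{1/2}\Lambda'$ and $\ell$ is large, the proposition follows.
\end{proof}

\section{Rich subspaces}\label{sec.rich}

In this section we prove Lemmas \ref{lem.dense}, \ref{lem.rel} and \ref{lem.merge}. We quote two results about a non-empty set $B\subset V$ and a parameter $K\geq2$.
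\begin{itemize}
\item (Balog--Szemer\'edi--Gowers \cite[\S2.5]{tv}.) If there are at least $|B|^3/K$ solutions to $b_1+b_2=b_3+b_4$ in $B$, then some $B'\subset B$ has $|B'|\geq K^{-O(1)}|B|$ and $|B'+B'|\leq K^{O(1)}|B'|$.
\item (\cite[Theorem 1.1]{ggmt}.) If $|B+B|\leq K|B|$, then $B$ is covered by $(2K)^{O(p^3)}$ cosets of a subspace of size at most $|B|$.
\end{itemize}
We need them for measures, in a form familiar from the work of Bourgain and Gamburd \cite{bg}. Norms and convolutions are taken with respect to counting measure.

\begin{lemma}\label{lem.inv}
Suppose that $K\geq2$; and $\mu$ is a probability measure on $V$ with $\|\mu*\mu\|_2\geq\|\mu\|_2/K$. Then there is a coset $Y$ with $|Y|\leq K^{O(1)}\|\mu\|_2^{-2}$ and $\mu(Y)\geq K^{-O(1)}$.
\end{lemma}

\begin{proof}
Put $\beta:=\|\mu\|_2^2$. Let $\mu_1$ be the part of $\mu$ where $\mu>10K\beta$, let $\mu_2$ be the part where $\mu<\beta/100K^2$, and let $\mu_3$ be the remainder, with support $B$. Then $\|\mu_1\|_1\leq1/10K$, $\|\mu_2\|_2\leq\sqrt\beta/10K$ and $|B|\leq100K^2/\beta$.

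Since $\mu*\mu\leq\mu_3*\mu_3+2\mu_1*\mu+2\mu_2*\mu$, Young's inequality gives $\|\mu_3*\mu_3\|_2\geq\sqrt\beta/2K$. So $B$ has at least $K^{-O(1)}\beta^{-3}$ additive quadruples, and in particular $|B|\geq K^{-O(1)}\beta^{-1}$. The quoted results give a coset $Y$ with $|Y|\leq|B|$ and $|Y\cap B|\geq K^{-O(1)}|B|$, and this has the required properties.
\end{proof}

The chain property is used through the following observation. Let $x_1,\dots,x_k$ be independent random elements of $A_t$, none taking any value with probability more than $k^{-2}$. They are distinct with probability at least $\frac12$, so
\begin{equation}\label{eqn.pair}
\mathbb P\big(\tfrac12(x_i+x_j)\in A_{t+1}\big)\geq k^{-2}\text{ for some }i<j.
\end{equation}
Suppose that $\mu$ is a probability measure on $A_t$ with $\|\mu\|_\infty\leq k^{-2}$. Write $\mu^+$ for the law of the midpoint of two independent samples, conditioned to lie in $A_{t+1}$. By (\ref{eqn.pair}),
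\begin{equation}\label{eqn.plus}
\mu^+(y)\leq k^2\,\mu*\mu(2y)\text{ for all }y.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem.dense}]
Let $B$ be the largest of the sets $A_{t'}$ with $t'\geq t$. If $|B|<k^2$, take $E=V^*$. Otherwise let $\mu$ be uniform on $B$. The support of $\mu^+$ has at most $|B|$ elements, so $\|\mu^+\|_2\geq\|\mu\|_2$, and (\ref{eqn.plus}) gives $\|\mu*\mu\|_2\geq k^{-2}\|\mu\|_2$. Lemma \ref{lem.inv} provides a coset $Y$ with $|Y|\leq k^{O(1)}|B|$ and $|Y\cap B|\geq k^{-O(1)}|B|$. This proves the first assertion and fixes $\kappa$. For the second, restrict the chain to the given coset.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.merge}]
There are at most $R\leq k$ possible times, so $k$ of the subspaces are witnessed at a common time $t'$, by cosets $Y_i$ say. Apply (\ref{eqn.pair}) to uniform elements of the sets $A_{t'}\cap Y_i$, each of which has size at least $k^2$. The law of $\frac12(x_i+x_j)$ is at most $k^{2\kappa}$ times the uniform measure on $\frac12(Y_i+Y_j)$, which is a coset of $(E_i\cap E_j)^\perp$. So for some $i<j$ the set $A_{t'+1}$ has density at least $k^{-2\kappa-2}$ in that coset. Now apply Lemma \ref{lem.dense}.
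\end{proof}

The next lemma says that every measure on $A_t$, however thinly spread, gives substantial mass to a coset belonging to a rich subspace.

\begin{lemma}\label{lem.cover}
Suppose that $\dim V\leq R^2$; and $\mu$ is a probability measure on $A_t$. Then there is a $t$-rich $E$ and a coset $Y$ of $E^\perp$ with $\mu(Y)\geq k^{-O(\ell)}$.
\end{lemma}

\begin{proof}
We modify $\mu$ by $O(\ell)$ operations of two types: conditioning on a coset of mass $k^{-O(1)}$, and passing from $\mu$ to $\mu^+$. If after one operation some coset of a subspace has mass $\delta$, then before it some coset of the same subspace had mass at least $\delta k^{-O(1)}$. (For the second type use (\ref{eqn.plus}).) So it suffices to prove the conclusion for any one of the measures we meet. If one of them has an atom larger than $k^{-2}$ we may take $E=V^*$, so we assume that this never happens.

At each stage $\mu$ is supported on a coset of a subspace $W$, and $\mu^+$ is supported on the same coset. Codimensions are taken in $W$. For $G\leq W$ put
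\[
h_\mu(G):=-\log_p\sum_Y\mu(Y)^2,
\]
where $Y$ runs over the cosets of $G$. For $\lambda\in(0,1]$ and $b\geq L$ we say that $\mu$ is \textbf{$(\lambda,b)$-spread} if $h_\mu(G)\geq\lambda\dim(W/G)-b$ for all $G\leq W$. We say it is \textbf{$\lambda$-flat} if for all $j$ every coset of codimension $j$ has mass at most $p^{-\lambda j}$. A $\lambda$-flat measure is $(\lambda,L)$-spread.

Suppose that $\mu$ is $(\lambda,b)$-spread and $G$ has codimension $j$. Put $g:=h_{\mu*\mu}(G)-h_\mu(G)$, which is non-negative by Young's inequality. Lemma \ref{lem.inv}, applied in $W/G$ with $K=2p^{g/2}$, gives $G'\geq G$ with
\[
\dim G'/G\leq h_\mu(G)+O(g+1)\quad\text{and}\quad h_\mu(G')=O(g+1).
\]
Spreadness at $G'$ then shows that $g\geq c\lambda(j-h_\mu(G))-O(b)$, where $c\in(0,1)$ depends only on $p$. By (\ref{eqn.plus}) we have both
\begin{equation}\label{eqn.grow}
h_{\mu^+}(G)\geq h_\mu(G)-4L\quad\text{and}\quad h_{\mu^+}(G)\geq h_\mu(G)+c\lambda(j-h_\mu(G))-O(b).
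\end{equation}
In particular $\mu^+$ is $(\lambda+c\lambda(1-\lambda),O(b))$-spread.

We first make $\mu$ $\frac1{16}$-flat. Condition on a coset $Y$ in $V$ maximising $\mu(Y)p^{j/R^2}$, where $j$ is its codimension. This coset has mass at least $1/p$, and the conditioned measure is $R^{-2}$-flat.

Now suppose that $\mu$ is $\lambda$-flat with $\lambda\leq\frac1{16}$. After $O(1)$ operations of the second type it is $(8\lambda,O(L))$-spread, so cosets of codimension $j$ have mass at most $p^{-4\lambda j}k^{O(1)}$. Take $Y$ maximising $\mu(Y)p^{2\lambda j}$. Then
\[
p^{-2\lambda j}\leq\mu(Y)\leq p^{-4\lambda j}k^{O(1)},
\]
so $\mu(Y)\geq k^{-O(1)}$. Conditioning on $Y$ gives a $2\lambda$-flat measure. After $O(\ell)$ such rounds $\mu$ is $\frac1{16}$-flat.

Finally, choose $I=O(\ell)$ with $(1-c/16)^IR^2\leq1$ and perform the second operation $I$ more times. By the first inequality in (\ref{eqn.grow}) all the resulting measures are $(\frac1{16},O(\ell L))$-spread. By the second, each operation replaces $\delta:=\dim W-h_\mu(\{0\})$ by at most $(1-c/16)\delta+O(\ell L)$. So at the end $\delta=O(\ell L)$, and the support of $\mu$ has density $k^{-O(\ell)}$ in a coset of $W$. Lemma \ref{lem.dense} gives a $t$-rich $E$ such that $E^\perp$ has index $k^{O(\ell)}$ in $W$. One of its cosets has mass $k^{-O(\ell)}$.
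\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.rel}]
Let $X$ be a coset of $F^\perp$ in which $A_{t_0}$ has density at least $k^{-\kappa}$, where $t_0\geq t$. Call the cosets of $U^\perp$ in $X$ \emph{cells}. In a proportion at least $k^{-\kappa-1}$ of the cells, $A_{t_0}$ has density at least $k^{-\kappa-1}$.

In each such cell $Q$, apply $\cP(\Delta,\gamma,\Lambda,D)$ with the measure $w^*$ to the chain $(A_{t_0+i}\cap Q)_i$, noting that $(U^\perp)^*=V^*/U$. We get $E_Q\geq U$, with the dimension and avoidance properties required of $E$. We also get a coset $Y_Q\subset Q$ of $E_Q^\perp$ in which $A_{t_Q}$ has density at least $k^{-\kappa}$, for some $t_Q\geq t+\Delta$. Keep only the cells with the most common value $t_1$ of $t_Q$. They make up a proportion at least $k^{-\kappa-2}$ of all the cells.

Let $\mu$ be the average, over the retained cells, of the uniform measures on $A_{t_1}\cap Y_Q$. Apply Lemma \ref{lem.cover} to the chain restricted to $X$. It gives a $t_1$-rich $F'\geq F$ and a coset $Y$ of $F'^\perp$ with $\mu(Y)\geq k^{-O(\ell)}$. This has two consequences.

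First, $Y$ meets a proportion at least $k^{-O(\ell)}$ of the cells. That proportion is exactly $p^{-\dim(F'\cap U)/F}$, so $\dim(F'\cap U)/F=O(\ell L)$.

Secondly, $|Y\cap Y_Q|\geq k^{-O(\ell)}|Y_Q|$ for some retained $Q$. With $E:=E_Q$, this says that $\dim F'/(F'\cap E)=O(\ell L)$.

For any $Z$, the map $F'\cap E\cap Z\to(E\cap Z)/(U\cap Z)$ has kernel $F'\cap U\cap Z$. Therefore
\begin{align*}
[F',Z]&\leq[F'\cap E,Z]+O(\ell L)\\
&\leq[F'\cap U,Z]+[E,Z]-[U,Z]+O(\ell L)\leq[F,Z]+[E,Z]-[U,Z]+O(\ell L),
\end{align*}
as required.
\end{proof}

\section{Popular directions}\label{sec.pop}

Here we prove Lemma \ref{lem.pop}. For probability measures $\nu$ and $w$ on a finite set write $\KL(\nu\|w):=\sum_z\nu(z)\log(\nu(z)/w(z))$. We use the Gibbs variational principle
\begin{equation}\label{eqn.gibbs}
\log\E_we^f=\max_\nu\big(\E_\nu f-\KL(\nu\|w)\big),
\end{equation}
where $\nu$ ranges over probability measures on the support of $w$.

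The idea is to test $E$ against the intersection of two independent sums of targets. This intersection consists of directions that the targets share with one another. Since $E$ is small, the parts of the targets lying in $E$ are forced to be shared in this way.

\begin{proof}[Proof of Lemma \ref{lem.pop}]
Choose $U$ to maximise
\[
\sum_{u\in\mathcal U}\frac1u\E_{Z\sim w_u}[U,Z]-\frac{\dim U}{Ks}.
\]
Comparison with the zero subspace gives $\dim U\leq|\mathcal U|Ks$. If $E\geq U$ has $\dim E/U\leq s$, then comparison with $E$ gives $\E_{Z\sim w_u}([E,Z]-[U,Z])\leq u/K$ for each $u$.

From now on we work in $X/U$, writing $E$ for $E/U$ and $Z$ for $(Z+U)/U$. By (\ref{eqn.mod}) the last inequality becomes
\begin{equation}\label{eqn.mean}
\E_{Z\sim w_u}[E,Z]\leq u/K.
\end{equation}
For $u,r\in\mathcal U$ let $w_{u,r}$ be the law of
\[
S:=(Z_1+\dots+Z_r)\cap(Z_{r+1}+\dots+Z_{2r}),
\]
where the $Z_i$ are independent with law $w_u$. Let $w^*$ be the average of these $O(\ell^2)$ measures.

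Suppose that $\dim E\leq s$ and $E$ $(\gamma,\Lambda)$-avoids $w^*$. Then $E$ $(\gamma,\Lambda_0)$-avoids every $w_{u,r}$, for some $\Lambda_0=O(\Lambda\log\ell)$. Put $\Lambda_1:=|\mathcal U|\Lambda_0$.

\begin{claim*}
For each $u\in\mathcal U$ there is $C_u\leq X/U$ with $\dim C_u\leq2K^2s$ such that the function
\[
\xi(Z):=[E,Z]-\gamma[C_u,Z]-2u/K
\]
has $\E_{Z\sim w_u}\exp(\xi(Z)/\Lambda_1)\leq e$.
\end{claim*}

\begin{proof}
If $u\geq Ks$ take $C_u=\{0\}$. Otherwise let $T$ be a power of two with $Ks/u\leq T<2Ks/u$, and put $\lambda:=1/KT$. For a probability measure $\nu$ on the support of $w_u$ define
\begin{equation}\label{eqn.pi}
\Pi(\nu):=\max_{C\leq X/U}\big(\E_{Z\sim\nu}[C,Z]-\lambda\dim C\big).
\end{equation}
Let $Z_1,Z_2,\dots$ now be independent with law $\nu$, and put
\[
f(r):=\E\dim\sum_{i\leq r}Z_i\quad\text{and}\quad g(r):=\E\dim\sum_{i\leq r}(E\cap Z_i).
\]
The dimension formula for an intersection gives
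\[
\E\dim S=2f(r)-f(2r)\quad\text{and}\quad\E[E,S]\geq2g(r)-g(2r).
\]
Since $E$ $(\gamma,\Lambda_0)$-avoids $w_{u,r}$, applying (\ref{eqn.gibbs}) to the $2r$-fold product measures yields
\[
2g(r)-g(2r)\leq\gamma\big(2f(r)-f(2r)\big)+\Lambda_0\big(2r\KL(\nu\|w_u)+1\big).
\]
Divide by $2r$ and sum over $r=1,2,4,\dots,T/2$. The terms in $f$ and $g$ telescope, leaving
\[
g(1)-\frac{g(T)}T\leq\gamma\left(f(1)-\frac{f(T)}T\right)+\Lambda_1\big(\KL(\nu\|w_u)+1\big).
\]
Here $g(T)/T\leq s/T\leq u/K$. Moreover, for $0\leq i<T$ the definition of $\Pi$ gives
\[
f(1)-\big(f(i+1)-f(i)\big)=\E[Z_1+\dots+Z_i,Z_{i+1}]\leq\Pi(\nu)+\lambda Tu.
\]
Averaging over $i$ we get $f(1)-f(T)/T\leq\Pi(\nu)+u/K$. We conclude that for every $\nu$,
\begin{equation}\label{eqn.nu}
\E_{Z\sim\nu}[E,Z]-\gamma\Pi(\nu)-\Lambda_1\KL(\nu\|w_u)\leq2u/K+\Lambda_1.
\end{equation}

It remains to find one subspace that serves for all $\nu$. For a probability measure $\pi$ on subspaces put
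\[
\Phi(\nu,\pi):=\E_{Z\sim\nu}\E_{C\sim\pi}\big([E,Z]-\gamma[C,Z]+\gamma\lambda\dim C\big)-\Lambda_1\KL(\nu\|w_u).
\]
This is continuous on a product of simplices, concave in $\nu$ and linear in $\pi$. By the minimax theorem it has a saddle point $(\nu_0,\pi_0)$. The left side of (\ref{eqn.nu}) is $\min_\pi\Phi(\nu,\pi)$, so
\[
\Phi(\nu,\pi_0)\leq\Phi(\nu_0,\pi_0)\leq2u/K+\Lambda_1\text{ for all }\nu.
\]
Also $\pi_0$ is supported on subspaces attaining the maximum in (\ref{eqn.pi}) for $\nu_0$. (If $\gamma=0$ we are free to choose it so.)

For all $C,C'$ and $Z$ we have $[C+C',Z]+[C\cap C',Z]\geq[C,Z]+[C',Z]$. So, just as in the construction of a Harder--Narasimhan filtration, a sum of maximisers is a maximiser. Let $C_u$ be the sum of them all. Since $\Pi(\nu_0)\geq0$ we have $\dim C_u\leq u/\lambda\leq2K^2s$. As $C_u$ contains every subspace in the support of $\pi_0$,
\[
\E_\nu\xi-\Lambda_1\KL(\nu\|w_u)\leq\Phi(\nu,\pi_0)-2u/K\leq\Lambda_1\text{ for all }\nu.
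\]
The claim follows from (\ref{eqn.gibbs}).
\end{proof}

Since $\ell$ is large we have $\Lambda'\geq(\ell+2)\Lambda_1$. Considering the cases $\xi\leq\Lambda'$ and $\xi>\Lambda'$ separately shows that
\[
e^{\xi/\Lambda'}\leq1+\frac{2\max\{\xi,0\}}{\Lambda'}+e^{-\ell-1}e^{\xi/\Lambda_1}.
\]
Now $\max\{\xi(Z),0\}\leq[E,Z]$, so (\ref{eqn.mean}) and the claim give
\[
\E_{w_u}e^{\xi/\Lambda'}\leq1+\frac{2u}{K\Lambda'}+\frac1R.
\]
Let $C\leq X$ be the preimage of $\sum_uC_u$. Multiplying by $\exp(2u/K\Lambda')$ and using (\ref{eqn.mod}) completes the proof.
\end{proof}

\section{Examples}\label{sec.ex}

We finish with the upper bounds in Theorems \ref{thm.main} and \ref{thm.int}. In both cases we find a short list of homomorphisms such that every large set has two distinct elements whose sum lies in one of the kernels. We then repeat inside each kernel.

Let $n$ be a large parameter and write $\Ent$ for Shannon entropy. Consider maps $h_y:\Omega\to\Z/p_y\Z$ on a finite set $\Omega$, indexed by $y\in\{0,1\}^r$, where each $p_y$ is an odd prime at most $P$. We call the family \textbf{$K$-hashing} if, whenever $x$ is uniform on a non-empty $S\subset\Omega$,
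\[
\E_y\big(\log p_y-\Ent(h_y(x))\big)\leq n^{-2}+K/|S|.
\]
The next lemma is Trevisan's extractor \cite{tre}, which is built on the generator of Nisan and Wigderson \cite{nw}. We use the weak designs of Raz, Reingold and Vadhan \cite{rrv}, and include a proof since our alphabet varies with the seed.

\begin{lemma}\label{lem.trev}
Suppose that $(h_y)_y$ is $K$-hashing; $m\leq n$ is a positive integer; and $\delta\in(0,1]$. Then there is a list of $\exp(O(r^2/\delta))$ maps $h=(h_{y_1},\dots,h_{y_m})$ such that every $S\subset\Omega$ with
\[
|S|\geq k_0:=10nKP^{(1+\delta)m}
\]
is sent by one of them onto more than $\frac45$ of $\prod_i\Z/p_{y_i}\Z$. For that map there are distinct $x,x'\in S$ with $h(x)+h(x')=0$.
\end{lemma}

\begin{proof}
Let $b:=\lceil2r/\delta\rceil$. Choose functions $f_1,\dots,f_m:\{1,\dots,r\}\to\{1,\dots,b\}$ in turn so that
\[
\sum_{i'<i}2^{|\{j:f_{i'}(j)=f_i(j)\}|}\leq m(1+1/b)^r\leq(1+\delta)m.
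\]
This is possible because a random $f_i$ satisfies the first inequality in expectation. To each $z\in\{0,1\}^{r\times b}$ we associate the map given by $y_i:=(z_{j,f_i(j)})_{j\leq r}$.

Let $x$ be uniform on $S$. Fix $i$, and fix the bits of $z$ not used by $y_i$. As $y_i$ varies, the earlier seeds take at most $(1+\delta)m$ values between them. The corresponding maps partition $S$ into at most $P^{(1+\delta)m}$ classes, which do not depend on $y_i$. The class of $x$ determines $h_{y_1}(x),\dots,h_{y_{i-1}}(x)$, so applying the hashing property to each class gives
\[
\E_{y_i}\big(\log p_{y_i}-\Ent(h_{y_i}(x)\mid h_{y_1}(x),\dots,h_{y_{i-1}}(x))\big)\leq\frac1{n^2}+\frac{KP^{(1+\delta)m}}{|S|}\leq\frac1{5n}.
\]
Average over the fixed bits and sum over $i$. For some $z$ we get $\Ent(h(x))\geq\sum_i\log p_{y_i}-\frac15$, so $h(S)$ has density at least $e^{-1/5}>\frac45$. A set this dense in a non-trivial group of odd order contains $v$ and $-v$ for some $v\neq0$.
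\end{proof}

Our hashing families come from linear forms. Let $q$ be prime and suppose that $2^r\geq\eta^{-2}d\log q$. By Hoeffding's inequality and a union bound there are $2^r$ linear forms $h_y$ on $\F_q^d$ such that each non-zero vector is killed by a proportion at most $q^{-1}+\eta$ of them. Let $x$ be a random vector with no atom larger than $\beta$, and let $x'$ be an independent copy. Shannon entropy is at least collision entropy, so
\begin{equation}\label{eqn.hash}
\E_y\big(\log q-\Ent(h_y(x))\big)\leq\E_y\big(q\,\mathbb P(h_y(x)=h_y(x'))-1\big)\leq q(\beta+\eta).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm.main}]
By (\ref{eqn.hash}) with $\eta=n^{-3}$, there is a $p$-hashing family of linear forms on $\F_p^n$ with $r=O(\log n)$. Apply Lemma \ref{lem.trev} with $P=p$, $\delta=1$ and $m=\lceil\sqrt n\log n\rceil$.

Form a tree with root $\F_p^n$, in which the children of a subspace $W$ are the spaces $W\cap\ker h$ for those listed $h$ that are surjective on $W$. The tree has depth at most $T:=\lfloor n/m\rfloor$ and has $\exp(O(T\log^2n))$ nodes. Any $k_0$ elements of a node include two distinct ones whose sum lies in a child.

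Let $A$ be the union of the sets $\{2^i\}\times W$, where $W$ runs over the nodes and $i$ is the depth of $W$. A sum-avoiding set has fewer than $k_0$ elements in each of these, so
\[
M(A)\leq k_0\exp(O(T\log^2n))=\exp(O(\sqrt n\log n)).
\]
Finally $|A|\geq p^n\geq H^2$ with $H=2^T$.
\end{proof}

In the integers we work in a box of high dimension. A large subset of such a box cannot be concentrated modulo many primes, much as in Gallagher's larger sieve \cite{gal}.

\begin{proof}[Proof of Theorem \ref{thm.int}]
The lower bound was shown in \S\ref{sec.old}. Put $n:=\log N$. Since $\phi_t(N)$ is non-increasing in $t$, it is enough to treat $t\leq\sqrt n/\log n$. Let
\[
d:=\lceil\sqrt n\rceil,\quad Q:=\lceil e^{\sqrt n}\rceil\quad\text{and}\quad\Omega:=\{-Q,\dots,Q\}^d,
\]
so that $N_0:=|\Omega|$ satisfies $N\leq N_0\leq Ne^{O(\sqrt n)}$.

By Chebyshev's estimate and the pigeonhole principle there is $P\in[n^5,2n^5]$ and a set $\mathcal Q$ of primes in $[(1-1/n)P,P]$ whose size is a power of two and at least $n^3$. For each $q\in\mathcal Q$ take forms as in (\ref{eqn.hash}) with $\eta=P^{-2}$, the same number for each $q$, and compose them with reduction modulo $q$. This gives a family of homomorphisms on $\Z^d$ with $r=O(\log n)$.

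We check that the family is $e^{O(\sqrt n)}$-hashing on $\Omega$. Given $S\subset\Omega$, call $x\in S$ \emph{$q$-heavy} if its class modulo $q$ contains more than $P^{-2}|S|$ elements of $S$. Let $\theta_q$ be the proportion of $S$ that is $q$-heavy. Apply (\ref{eqn.hash}) to the remaining elements, if there are any, with $\beta=P^{-2}/(1-\theta_q)$. By concavity of entropy, the average of $\log q-\Ent(h_y(x))$ over the forms belonging to $q$ is at most $\theta_q\log P+2/P$.

A point of $\Omega$ is determined by its classes modulo any $a:=\lceil\sqrt n/\log n\rceil$ primes of $\mathcal Q$. There are at most $P^3$ heavy classes in all, so at most $P^{3a}$ points are heavy for $a$ or more primes. Hence $\E_q\theta_q\leq an^{-3}+P^{3a}/|S|$, and the family is $K$-hashing with $K=P^{3a}\log P=e^{O(\sqrt n)}$.

Let $m$ be the least integer with $P^m\geq8\cdot4^dN_0^{1/t}$; then $m\leq n$. Apply Lemma \ref{lem.trev} with $\delta:=t\log n/\sqrt n$. Each listed map has a codomain of size at least $P^m/4$.

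Form a tree with levels $0,\dots,t-1$, whose nodes are sets $\Omega\cap\Gamma$ with $\Gamma\leq\Z^d$ of odd index. The root is $\Omega$. The children of $B=\Omega\cap\Gamma$ are the sets $B\cap\ker h$ for those listed $h$ with $|h(B)|\geq P^m/8$.

The box $\Omega+\Omega$ is covered by $4^d$ cubes of side $Q$, and each of these contains at most $|B|$ points of $\Gamma$. So
\[
|h(B)||B\cap\ker h|\leq|B+B|\leq4^d|B|.
\]
Each child is therefore smaller than its parent by a factor of at least $N_0^{1/t}$. The nodes at level $t-1$ have at most $N_0^{1/t}\leq k_0$ elements.

Now take $2^dk_0$ elements of a node $B=\Omega\cap\Gamma$ at an earlier level. At least $k_0$ of them agree modulo $2$. Among these, Lemma \ref{lem.trev} gives distinct $x,x'$ with $h(x+x')=0$, where $h$ defines a child of $B$. The midpoint $\frac12(x+x')$ is in $\Omega$. It lies in $\Gamma\cap\ker h$ because that subgroup has odd index, and so it belongs to the child.

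The homomorphism $\sigma(x):=\sum_jx_j(2Q+1)^{j-1}$ maps $\Omega$ injectively into $(-N_0/2,N_0/2)$. Let $A$ be the union of the sets
\[
\{2^i(2N_0+\sigma(x)):x\in B\},
\]
where $B$ runs over the nodes and $i$ is the level of $B$. Then $|A|\geq N$, $\max A<2^t\min A$ and $\max A\leq Ne^{O(\sqrt n)}$. A sum-avoiding set has at most $2^dk_0$ elements in each of the displayed sets, and there are $\exp(O(t\delta^{-1}\log^2n))$ of these. Hence
\[
\log M(A)\leq(1+\delta)\frac nt+O(\sqrt n)+O(t\delta^{-1}\log^2n)=\frac nt+O(\sqrt n\log n).
\]
Deleting the smallest element of a set of positive integers does not increase $M$, so we may reduce $A$ to exactly $N$ elements.
\end{proof}

\end{document}
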